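\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pp}{\mathcal P^{>0}}
\newcommand{\Preg}{\mathcal P^{\rm reg}}
\newcommand{\Pt}{\mathcal P^{\rm trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\eps}{\varepsilon}

\title{Scattering for the Full Kostant-Toda Lattices as a Weyl Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ercolani and Ramalheira-Tsu proved that Symes's map on totally positive Hessenberg matrices is well-posed in Lusztig coordinates, and obtained a box-ball system from it. We solve these dynamics, together with their analogues for every split reductive group and every pair of words that involve all simple roots. In continuous, discrete and ultradiscrete time, the interacting system is the quotient of a free system by an explicit action of the Weyl group. The scattering map is the action of the longest element, so it factors into two-body collisions. In the ultradiscrete system every real initial state becomes free after finitely many steps, and we determine exactly which free states occur. When soliton lengths coincide, the longest element is replaced by a minimal coset representative.

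\medskip\noindent\textbf{Keywords:} Toda lattice, box-ball system, Lusztig factorization, scattering, geometric crystal
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Particles in the classical Toda lattice separate as time tends to $\pm\infty$. Moser \cite{Mo} showed that their incoming and outgoing positions differ by a sum of two-body phase shifts, and the solitons of the box-ball system behave in the same way. The full Kostant-Toda lattice \cite{EFS} replaces tridiagonal matrices by arbitrary Hessenberg matrices. Each gap between neighbouring particles is then described by several parameters, and a collision mixes these parameters nonlinearly. This paper determines the outcome of the collisions. The answer is uniform in the root system, so we derive it in that generality.

\subsection{The Full Lattices in Lusztig Coordinates}\label{sec:full}

Let $y_j(u)$ be the $n\times n$ identity matrix with $u$ inserted in position $(j+1,j)$. The space $\mathcal H^{>0}$ of totally positive Hessenberg matrices consists of the products
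\begin{equation}\label{eq:hess}
X=LR,\qquad L=T_1\cdots T_{n-1},\qquad T_k=y_1(u_{1,k})\,y_2(u_{2,k})\cdots y_{n-k}(u_{n-k,k}).
\end{equation}
Here $R$ is upper bidiagonal with diagonal $I_1,\dots,I_n$ and with ones above it, and all $u_{j,k}$ and $I_j$ are positive. (Our $u_{j,k}$ is $u_j^{j+k-1}$ in \cite{ERT}.) We use the names of \cite{ERT} for three evolutions.
\begin{itemize}
\item \emph{FKToda} is the flow $X(s)=L_s^{-1}X(0)L_s$, where $L_s$ is the lower unipotent factor of $e^{sX(0)}$.
\item \emph{dFToda} is Symes's map $LR\mapsto RL$ \cite{Sy}.
\item \emph{udFToda} is the min-plus version of dFToda, with $u_{j,k}$ and $I_j$ replaced by gaps $W_{j,k}$ and block lengths $Q_j$.
\end{itemize}
Ercolani and Ramalheira-Tsu \cite[Theorems 3.3 and 3.4, Corollary 3.5]{ERT} showed that dFToda preserves $\mathcal H^{>0}$ and splits into $n-1$ tridiagonal steps. One step of udFToda is accordingly a sequence of $n-1$ box-ball steps. They proposed extending the discrete and ultradiscrete theory to other Lie types and studying its integrability.

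\subsection{Summary of Results}

Fix a split reductive group $G$ with Weyl group $W$, and two words in the simple roots, each containing every letter. The words need not be reduced. They define a space of factorizations $g=yhx$ into lower unipotent, diagonal and upper unipotent parts, and a Symes map $F\colon yhx\mapsto hxy$. Reduced words give the totally positive double Bruhat cells of full support, and \eqref{eq:hess} is a special case. If $x$ and $y$ commuted, $F$ would be the \emph{free map} $F_0\colon(y,h,x)\mapsto(hyh^{-1},h,x)$, which merely rescales coordinates.

We construct a rational \emph{wave map} $\Psi$ and explicit \emph{collision maps} $S_i$ that generate an action of $W$. They satisfy
\[
F\circ\Psi=\Psi\circ F_0,\qquad \Psi\circ S_w=\Psi\quad(w\in W).
\]
The fibres of $\Psi$ are exactly the $W$-orbits. Each fibre contains one outgoing free state and one incoming free state, which describe the orbit as time tends to $+\infty$ and to $-\infty$. The table shows how they are related; $w_0$ is the longest element of $W$.

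\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Scale & Approach to free motion & Outgoing to incoming & Reference\\\hline
Continuous time & in the limit & $S_{w_0}$ & Theorem \ref{thm:real}(d)\\
Discrete time & in the limit & $S_{w_0}$ & Theorem \ref{thm:real}(c)\\
Ultradiscrete & after finitely many steps & tropical $S_{w_0w_J}$ & Theorem \ref{thm:trop}\\\hline
\end{tabular}
\end{center}

In the last row, $J$ records which soliton lengths coincide and $w_J$ is the longest element of the parabolic subgroup $W_J$. Theorem \ref{thm:trop} applies to all real initial states. It also solves the initial value problem and gives the exact time at which the interaction ends.

Several ingredients are known. The maps $S_i$ are built from the geometric crystal reflections of Berenstein and Kazhdan \cite{BK}. Linearizing Toda flows by conjugation to triangular form is the idea behind the charts of \cite{LST,MT,LSMT}. For coloured box-ball systems in type $A$, scattering by crystal isomorphisms goes back to \cite{FOY,HHIKTT}, and a two-sided system was recently linearized in \cite{IMSS}. Our contribution is one scattering theory that covers all root systems, all pairs of words as above, and all three scales. Section \ref{sec:lit} gives a fuller comparison.

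\subsection{Outline}

Section \ref{sec:back} collects the facts we need on total positivity and ultradiscretization. Section \ref{sec:dyn} defines the dynamics. Section \ref{sec:real} constructs $\Psi$ and the $S_i$ and treats continuous and discrete time. Section \ref{sec:ud} treats the ultradiscrete system. Section \ref{sec:return} specializes to Hessenberg matrices and works an example. Section \ref{sec:end} discusses the literature, and Appendix \ref{app} proves a lemma on recurrent sequences.

\section{Background}\label{sec:back}

\subsection{Total Positivity}

Let $G$ be a split connected reductive group over $\R$. Fix a pinning: opposite Borel subgroups $B_\pm=TN_\pm$, simple roots $\alpha_i$ and coroots $\alpha_i^\vee$ for $i\in I$, and homomorphisms $\varphi_i\colon SL_2\to G$ with root subgroups $x_i(\cdot)\subset N_+$ and $y_i(\cdot)\subset N_-$. For $d\in T$ and $i\neq j$,
\begin{equation}\label{eq:torus}
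d\,x_i(b)\,d^{-1}=x_i(\alpha_i(d)b),\qquad d\,y_i(a)\,d^{-1}=y_i(\alpha_i(d)^{-1}a),\qquad x_i(b)y_j(a)=y_j(a)x_i(b).
\end{equation}
If $D=1+ab\ne0$, then
\begin{equation}\label{eq:cross}
x_i(b)\,y_i(a)=y_i(a/D)\,\alpha_i^\vee(D)\,x_i(b/D)=y_i(a/D)\,x_i(bD)\,\alpha_i^\vee(D).
\end{equation}
We call an exchange of an $x$-letter with a $y$-letter a \emph{crossing}. The substitution $(a,b)\mapsto(a/D,bD)$ preserves $ab$. Hence a crossing is invertible, and both it and its inverse are subtraction-free.

Write $g=[g]_-[g]_0[g]_+$ for $g\in N_-TN_+$. Let $g\mapsto g^{\sf T}$ be the anti-automorphism that fixes $T$ and exchanges $x_i(a)$ with $y_i(a)$. Let $\chi_i$ be the additive character of $N_\pm$ with $\chi_i(x_j(a))=\chi_i(y_j(a))=\delta_{ij}a$. Its kernel in $N_\pm$ is normalized by $\varphi_i(SL_2)$.

An element $h\in T$ is \emph{regular} if $\alpha(h)\neq1$ for every root $\alpha$. In that case $n\mapsto nhn^{-1}h^{-1}$ is a bijection of $N_\pm$ whose inverse is rational. Let $T^{>0}$ be the identity component of $T(\R)$. We call $h\in T^{>0}$ \emph{dominant} if $\alpha_i(h)>1$ for all $i$. The centralizer of a dominant element is $T$, and conjugate dominant elements are equal.

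Let $N_\pm^{\ge0}$ be the monoids generated by the $x_i(a)$, respectively the $y_i(a)$, with $a\geq0$. Put $B_\pm^{\ge0}=T^{>0}N_\pm^{\ge0}$. Let $N_\pm^{>0}$ be the sets of products with positive parameters along a reduced word for $w_0$, and put $G^{>0}=N_-^{>0}T^{>0}N_+^{>0}$.

\begin{thm}[Lusztig {\cite[\S2, \S4, Theorems 5.6 and 8.9, Corollary 8.10]{Lu}}]\label{thm:lus}\leavevmode
\begin{enumerate}
\item[(i)] The monoids $N_\pm^{\geq0}$ are closed in $N_\pm(\R)$. A product with positive parameters lies in $N_\pm^{>0}$ if its word contains a reduced word for $w_0$ as a subword.
\item[(ii)] For $g\in G^{>0}$ there is $\nu\in N_-^{>0}$ such that $\nu^{-1}g\nu$ lies in $B_+$ and has dominant torus part.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:osc}
The conclusion of Theorem \ref{thm:lus}(ii) also holds for $g=yhx$, where $h\in T^{>0}$ and $y\in N_-$, $x\in N_+$ are products with positive parameters along words containing every letter.
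\end{lem}

\begin{proof}
By crossings and part (i), $g^M\in G^{>0}$ for $M=\ell(w_0)$. So $\nu^{-1}g^M\nu=n^{-1}h_1n$ with $\nu\in N_-^{>0}$, $n\in N_+$ and $h_1$ dominant. Since $g$ commutes with $g^M$, we get $\nu^{-1}g\nu\in n^{-1}Tn\subset B_+$. The torus part of $\nu^{-1}g\nu$ is $[g\nu]_0$, which lies in $T^{>0}$ by crossings. Its $M$-th power is $h_1$, so it is dominant.
\end{proof}

\subsection{Ultradiscretization}\label{sec:val}

Let $\K$ be the fraction field of the ring of finite sums $\sum c_r\eps^r$ with $c_r,r\in\R$. Order $\K$ by the sign at small $\eps>0$, and give it the valuation with $\val\eps^r=r$. An identity between rational expressions, or a positivity statement, passes from $\R$ to $\K$ by evaluation at small $\eps$.

For a nonzero real Laurent polynomial $f=\sum c_mz^m$ in $N$ variables and $P\in\R^N$, put $\Trop f(P)=\min_{c_m\neq0}\langle m,P\rangle$. Extend this to rational functions by $\Trop(f/f')=\Trop f-\Trop f'$. The result is continuous, positively homogeneous, and piecewise linear with integer slopes. Call $P$ \emph{generic} if its coordinates are linearly independent over $\mathbb Q$. Generic points are dense, and $\Trop f$ is linear near each of them. For $p\in(\K^\times)^N$ with $\val p=P$,
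\begin{equation}\label{eq:valtrop}
\val f(p)=\Trop f(P)\quad\text{if $P$ is generic, or if $f$ is subtraction-free and $p$ is positive.}
\end{equation}
In the first case the monomials have distinct valuations, and in the second their leading terms cannot cancel.

\section{Factorization Dynamics for a Pair of Words}\label{sec:dyn}

Fix words $(i_1,\dots,i_m)$ and $(j_1,\dots,j_l)$, each containing every element of $I$. Let $\cP$ be the algebraic torus of triples $p=(a,h,b)$, where $h\in T$ and $a$, $b$ are tuples of $m$, respectively $l$, nonzero scalars. Put
\[
y^{\le k}(a)=y_{i_1}(a_1)\cdots y_{i_k}(a_k),\qquad x^{>k}(b)=x_{j_{k+1}}(b_{k+1})\cdots x_{j_l}(b_l),
\]
and let $y=y(a)$ and $x=x(b)$ be the full products. Put $g(p)=y(a)\,h\,x(b)$. Let $\Pp$ be the set of positive real points of $\cP$, and let $\Preg\subset\Pp$ be the set where $h$ is regular. For non-reduced words $g(p)$ does not determine $p$, so we work with the coordinates themselves.

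\subsection{Dressing}

Let $\beta\in B_+$, and suppose that $\beta y^{\le k}(a)\in N_-B_+$ for all $k$. Then there is a unique tuple $\beta*a$ such that
\begin{equation}\label{eq:dress}
[\beta\,y^{\le k}(a)]_-=y^{\le k}(\beta*a)\qquad(k=1,\dots,m).
\end{equation}
Indeed, suppose $\beta y^{\le k-1}(a)=y^{\le k-1}(a')\,d\,x_{i_k}(c)\,r$, with $d\in T$ and $r\in N_+\cap\ker\chi_{i_k}$. The next partial product lies in $N_-B_+$ exactly when $1+ca_k\ne0$. Then \eqref{eq:cross} gives $a_k'=\alpha_{i_k}(d)^{-1}a_k/(1+ca_k)$.

In the same way, $[x^{>k}(b)\,\nu]_+=x^{>k}(b*\nu)$ defines $b*\nu$ for $\nu\in B_-$. These are rational group actions. More precisely, if $\beta*a$ is defined, then $\beta'*(\beta*a)=(\beta'\beta)*a$, and each side is defined when the other is. Likewise $(b*\nu)*\nu'=b*(\nu\nu')$.

\begin{lem}\label{lem:push}
Let $a$ and $b$ be positive, $\beta\in B_+^{\ge0}$ and $\nu\in B_-^{\ge0}$.
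\begin{enumerate}
\item[(i)] The tuples $\beta*a$ and $b*\nu$ are defined and positive.
\item[(ii)] There are $\beta'\in B_+^{\ge0}$ and a positive $a'$ with $y(a)\beta=\beta'y(a')$ and $\beta'*a'=a$. There are $\nu'\in B_-^{\ge0}$ and a positive $b'$ with $\nu x(b)=x(b')\nu'$ and $b'*\nu'=b$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), move $\beta$ through the letters of $y(a)$ by crossings. For (ii), put $\beta_m=\beta$ and use inverse crossings to write $y_{i_k}(a_k)\beta_k=\beta_{k-1}y_{i_k}(a'_k)$ for $k=m,\dots,1$. Then $y^{\le k}(a)\beta_k=\beta_0y^{\le k}(a')$ for all $k$, so $\beta'=\beta_0$ works. The statements about $b$ follow by transposition.
\end{proof}

\subsection{Well-posedness}

\begin{defn}
The \emph{Symes map} $F$, the torus action $A_d$ for $d\in T$, and the \emph{free map} $F_0$ are
\[
F(p)=\big((hx)*a,\ [hxy]_0,\ b*y\big),\qquad A_d(p)=(d*a,\,h,\,b),\qquad F_0(p)=A_h(p).
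\]
\end{defn}

Thus $g(Fp)=hxy$ and $(d*a)_k=\alpha_{i_k}(d)^{-1}a_k$. The map $F$ is computed by crossing each letter of $x$ with each letter of $y$ and collecting the torus factors. This proves the following extension of the well-posedness result of \cite{ERT}; the mechanism is that of \cite[2.11]{Lu}.

\begin{prop}\label{prop:wp}
$F$ is a bijection of $\Pp$, and both $F$ and $F^{-1}$ are subtraction-free.
\end{prop}

\section{Scattering in Continuous and Discrete Time}\label{sec:real}

\subsection{The Wave Map}

Let $f=(a,h,b)\in\Preg$, which we think of as a free state. Define $n_\pm\in N_\pm$ by
\begin{equation}\label{eq:npm}
yh=n_-hn_-^{-1},\qquad hx=n_+^{-1}hn_+ .
\end{equation}
Suppose that $n_-n_+=\beta^{-1}\nu$ with $\beta\in B_+$ and $\nu\in N_-$, and put
\begin{equation}\label{eq:z}
z=z(f)=\beta n_-=\nu n_+^{-1}.
\end{equation}

\begin{defn}
The \emph{wave map} is $\Psi(f)=\big(\beta*a,\ [zhz^{-1}]_0,\ b*\nu^{-1}\big)$, wherever this is defined.
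\end{defn}

It is a rational map. Since $zhz^{-1}=\beta(yh)\beta^{-1}=\nu(hx)\nu^{-1}$, we have $[zhz^{-1}]_-=[\beta y]_-$ and $[zhz^{-1}]_+=[x\nu^{-1}]_+$. Therefore
\begin{equation}\label{eq:gPsi}
g(\Psi f)=zhz^{-1}.
\end{equation}
We write $z_d,\beta_d,\nu_d$ for the data attached to $A_df$. Passing from $f$ to $A_df$ replaces $n_-$ by $dn_-d^{-1}$ and leaves $n_+$ unchanged.

\begin{lem}\label{lem:lin}
Suppose that $\Psi(f)=(a^\sharp,h^\sharp,b^\sharp)$ and $\Psi(A_df)$ are defined. Then $zdz^{-1}=LR$ with $L\in N_-$ and $R\in B_+$, and
\[
\Psi(A_df)=\big(R*a^\sharp,\ [L^{-1}g(\Psi f)L]_0,\ b^\sharp*L\big).
\]
In particular $\Psi(F_0f)=F(\Psi f)$.
\end{lem}

\begin{proof}
By \eqref{eq:z}, the element $L=zz_d^{-1}$ equals $\nu\nu_d^{-1}\in N_-$, and $R=z_ddz^{-1}$ equals $\beta_dd\beta^{-1}\in B_+$. Hence $R*(\beta*a)=\beta_d*(d*a)$ and $(b*\nu^{-1})*L=b*\nu_d^{-1}$. Also $L^{-1}zhz^{-1}L=z_dhz_d^{-1}$. For $d=h$, equation \eqref{eq:gPsi} gives $L=y(a^\sharp)$ and $R=h^\sharp x(b^\sharp)$.
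\end{proof}

\begin{prop}\label{prop:bij}
$\Psi$ is defined on the chamber $\{f\in\Pp: h\text{ dominant}\}$, and is a real-analytic diffeomorphism from this chamber onto $\Pp$.
\end{prop}

\begin{proof}
\emph{Positivity.} Since $h$ is dominant, $(yh)^th^{-t}=n_-(h^tn_-^{-1}h^{-t})\to n_-$ as $t\to\infty$. Similarly $h^{-t}(hx)^t\to n_+$. So $n_\pm\in N_\pm^{\ge0}$ by Theorem \ref{thm:lus}(i). Inverse crossings show that $\beta,\nu$ exist, with $\beta^{-1}\in B_+^{\geq0}$ and $\nu\in N_-^{\ge0}$. The same holds for $\beta_h,\nu_h$.

By \eqref{eq:npm}, $n_-=y\,hn_-h^{-1}$ and $n_+=h^{-1}n_+hx$. Since $hn_-h^{-1}n_+=\beta_h^{-1}\nu_h$, this gives
\[
\beta^{-1}\nu=y\,\beta_h^{-1}\nu_h=h^{-1}\beta_h^{-1}\nu_h\,hx .
\]
Lemma \ref{lem:push}(ii) gives $y\beta_h^{-1}=\beta'y(a')$ with $a'$ positive and $\beta'*a'=a$. Factorization in $B_+N_-$ is unique, so $\beta'=\beta^{-1}$. Hence $\beta*a=a'$ is defined and positive.

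The same lemma gives $\nu_hhx=x(b')h'\nu'$, with $b'$ positive, $h'\in T^{>0}$, $\nu'\in N_-$ and $b'*(h'\nu')=b$. Uniqueness forces $\nu'=\nu$, so $b*\nu^{-1}=b'*h'$ is defined and positive. Finally $zhz^{-1}=\nu hx\nu^{-1}=\nu\nu_h^{-1}x(b')h'$ has torus part $h'$. Thus $\Psi(f)\in\Pp$.

\emph{Injectivity.} Suppose $\Psi(f)=p=(a^\sharp,h^\sharp,b^\sharp)$. By \eqref{eq:gPsi}, $h$ is the dominant conjugate of $g(p)$, and $z$ is determined up to right multiplication by $T$. The condition $z\in N_-N_+$ fixes $z$. Then \eqref{eq:z} determines $\beta$ and $\nu$, and
\begin{equation}\label{eq:inv}
a=\beta^{-1}*a^\sharp,\qquad b=b^\sharp*\nu .
\end{equation}

\emph{Surjectivity.} Let $p=(a^\sharp,h^\sharp,b^\sharp)\in\Pp$ and $g=g(p)$. Apply Lemma \ref{lem:osc} to $g$ and to $g^{\sf T}$. We obtain a dominant $h$, elements $\nu\in N_-^{>0}$ and $\omega\in N_+^{>0}$, and elements $n_+\in N_+$ and $\tilde n\in N_-$, such that both $z=\nu n_+^{-1}$ and $\omega^{-1}\tilde n$ conjugate $h$ to $g$. So $z=\omega^{-1}\tilde nd$ for some $d\in T$. Then $\omega\nu=\tilde ndn_+$, and crossings give $d=[\omega\nu]_0\in T^{>0}$.

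Put $\beta=\omega^{-1}d$ and $n_-=d^{-1}\tilde nd$. Then \eqref{eq:z} holds and $\beta^{-1}\in B_+^{\ge0}$. Define $a,b$ by \eqref{eq:inv}; they are positive by Lemma \ref{lem:push}(i). Moreover
\[
y(a)=[\beta^{-1}g\beta]_-=[n_-hn_-^{-1}]_-,\qquad x(b)=[\nu^{-1}g\nu]_+=[n_+^{-1}hn_+]_+ .
\]
This is \eqref{eq:npm} for $f=(a,h,b)$, so $\Psi(f)=p$. Since $g$ is regular semisimple, $h$ and $z$ depend analytically on $p$. Hence so does $f$.
\end{proof}

\subsection{Collisions}

Fix $i\in I$ and $f\in\Preg$. Put $q=\alpha_i(h)^{-1}$ and
\[
\theta=\frac{\chi_i(y)\chi_i(x)}{(1-q)^2},\qquad
D_k=\frac{q\sum_{r\le k,\,i_r=i}a_r+\sum_{r>k,\,i_r=i}a_r}{\chi_i(y)},\qquad
E_k=\frac{\sum_{r\le k,\,j_r=i}b_r+q\sum_{r>k,\,j_r=i}b_r}{\chi_i(x)} .
\]

\begin{defn}
The \emph{collision map} is $S_i(a,h,b)=(a',s_i(h),b')$, where
\begin{equation}\label{eq:S}
a_k'=\begin{cases}\dfrac{a_k}{\theta^2D_{k-1}D_k},&i_k=i,\\[9pt] a_k(\theta D_k)^{-\langle\alpha_{i_k},\alpha_i^\vee\rangle},&i_k\ne i,\end{cases}
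\qquad
b_k'=\begin{cases}\dfrac{b_k}{E_{k-1}E_k},&j_k=i,\\[9pt] b_kE_k^{-\langle\alpha_{j_k},\alpha_i^\vee\rangle},&j_k\ne i.\end{cases}
\end{equation}
\end{defn}

Clearly $S_i$ maps $\Preg$ to itself. With $\theta$ replaced by $1$, the formulas are the reflections of \cite{BK} applied separately to $yh\in B_-$ and $hx\in B_+$. The factor $\theta$ is the phase shift that couples the two. The map $A_d$ divides $\theta$ by $\alpha_i(d)$ and fixes $q,D_k,E_k$, so
\begin{equation}\label{eq:equiv}
S_iA_d=A_{s_i(d)}S_i .
\end{equation}

\begin{prop}\label{prop:inv}
If $f\in\Preg$ and $\Psi(f)$ is defined, then $\Psi(S_if)$ is defined and equals $\Psi(f)$. Moreover $z(S_if)=z(f)\sigma$ for a representative $\sigma$ of $s_i$.
\end{prop}

\begin{proof}
Put $c_\pm=\chi_i(n_\pm)$. By \eqref{eq:npm}, $c_-=\chi_i(y)/(1-q)$ and $c_+=\chi_i(x)/(1-q)$, so $\theta=c_-c_+$. Set
\[
\gamma=\alpha_i^\vee(\theta)\,x_i(-1/c_-),\qquad \delta=y_i(-1/c_+),\qquad
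\sigma=\varphi_i\begin{pmatrix}0&c_+\\-1/c_+&0\end{pmatrix}.
\]
We first check that $a'=\gamma*a$ and $b'=b*\delta$. Note that $D_k=1-\chi_i(y^{\le k}(a))/c_-$. Induction on $k$, using \eqref{eq:torus} and \eqref{eq:cross}, gives
\[
x_i(-1/c_-)\,y^{\le k}(a)=y^{\le k}(a'')\,\alpha_i^\vee(D_k)\,x_i\big(-1/(c_-D_k)\big),
\]
where $a''$ is given by \eqref{eq:S} with $\theta=1$. Acting by $\alpha_i^\vee(\theta)$ turns $a''$ into $a'$. The formula for $b'$ is the transposed computation.

Multiplying $2\times2$ matrices gives
\[
\gamma\,y_i(c_-)\,\sigma=y_i\big(-1/(c_-c_+^2)\big),\qquad \delta^{-1}x_i(-c_+)\,\sigma=x_i(c_+).
\]
Now $n_-\in(\ker\chi_i)\,y_i(c_-)$ and $n_+^{-1}\in(\ker\chi_i)\,x_i(-c_+)$, and both kernels are normalized by $\varphi_i(SL_2)$. It follows that
\[
n_-':=\gamma n_-\sigma\in N_-,\qquad n_+':=\sigma^{-1}n_+\delta\in N_+ .
\]
Put $h'=\sigma^{-1}h\sigma=s_i(h)$. Then $n_-'h'n_-'^{-1}=\gamma(yh)\gamma^{-1}$. This element lies in $B_-$, has torus part $h'$, and has unipotent part $[\gamma y]_-=y(a')$. Likewise $n_+'^{-1}h'n_+'=\delta^{-1}(hx)\delta=h'x(b')$. So $n_\pm'$ are the elements \eqref{eq:npm} for $S_if$.

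Since $z\sigma=(\beta\gamma^{-1})n_-'=(\nu\delta)n_+'^{-1}$, the data \eqref{eq:z} for $S_if$ are $z\sigma$, $\beta\gamma^{-1}$ and $\nu\delta$. Finally,
\[
(\beta\gamma^{-1})*(\gamma*a)=\beta*a,\qquad (b*\delta)*(\nu\delta)^{-1}=b*\nu^{-1},\qquad (z\sigma)h'(z\sigma)^{-1}=zhz^{-1}.\qedhere
\]
\end{proof}

\subsection{The Scattering Theorem}

\begin{thm}\label{thm:real}\leavevmode
\begin{enumerate}
\item[(a)] The maps $S_i$ generate an action $w\mapsto S_w$ of $W$ on $\Preg$.
\item[(b)] $\Psi$ is defined on all of $\Preg$, is $W$-invariant, and satisfies $\Psi F_0=F\Psi$. It maps each of the $|W|$ chambers of $\Preg$ diffeomorphically onto $\Pp$.
\item[(c)] Let $p=(a,h,b)\in\Pp$. Let $p_+$ and $p_-$ be its preimages in the dominant and antidominant chambers, with torus parts $h_+$ and $h_-$. Then
\[
\lim_{t\to\pm\infty}A_{h_\pm}^{-t}F^t(p)=p_\pm,\qquad\text{and}\qquad p_-=S_{w_0}p_+ .
\]
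\item[(d)] Let $\xi_+\in\operatorname{Lie}T(\R)$ have all $\alpha_i(\xi_+)>0$. Put $\xi_-=w_0\xi_+$ and $\Xi=\operatorname{Ad}(z(p_+))\xi_+$. For every real $s$ there is a factorization $e^{s\Xi}=L_sR_s\in N_-B_+$, and the Toda flow
\[
p(s)=\big(R_s*a,\ [L_s^{-1}g(p)L_s]_0,\ b*L_s\big)
\]
stays in $\Pp$. It has the same asymptotic data: $A_{\exp(-s\xi_\pm)}\,p(s)\to p_\pm$ as $s\to\pm\infty$.
\end{enumerate}
\end{thm}

The limits come from the following lemma. We will need it over $\K$ as well, with the valuation topology. Its proof uses part (b) of the theorem only to know that $\Psi$ is defined.

\begin{lem}\label{lem:lim}
Over $\R$ or $\K$, let $f$ be positive with $h$ regular. Let $d\in T$ vary through positive elements in such a way that $\alpha_i(d)^{-1}\to0$ for all $i$. Then $A_d^{-1}\Psi(A_df)\to f$.
\end{lem}

\begin{proof}
We have $\beta_d^{-1}\nu_d=(dn_-d^{-1})n_+\to n_+$, so $\nu_d\to1$. Conjugating by $d^{-1}$ gives
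\[
(d^{-1}\beta_dd)^{-1}(d^{-1}\nu_dd)=n_-(d^{-1}n_+d)\to n_-,
\]
so $d^{-1}\beta_dd\to1$. The components of $A_d^{-1}\Psi(A_df)$ are $(d^{-1}\beta_dd)*a$, $[\nu_dhx\nu_d^{-1}]_0$ and $b*\nu_d^{-1}$. They tend to $a$, $h$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose $s_{k_1}\cdots s_{k_r}=1$ in $W$, and let $f$ be in the dominant chamber. Then $S_{k_1}\cdots S_{k_r}f$ has the same torus part as $f$. By Proposition \ref{prop:inv} it also has the same image under $\Psi$, so it equals $f$ by Proposition \ref{prop:bij}. An identity of rational maps that holds on an open set holds identically, which proves (a).

The action covers that of $W$ on $T$, so it permutes the chambers simply transitively. Part (b) now follows from Propositions \ref{prop:bij} and \ref{prop:inv} and Lemma \ref{lem:lin}.

For (c), note that $S_{w_0}p_+$ is an antidominant preimage of $p$, so it is $p_-$. Also $F^t(p)=\Psi(A_{h_\pm^t}p_\pm)$, and Lemma \ref{lem:lim} applies as $t\to\pm\infty$.

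For (d), Proposition \ref{prop:inv} gives $\Xi=\operatorname{Ad}(z(p_-))\xi_-$. By Lemma \ref{lem:lin}, the factorization exists and $p(s)=\Psi(A_{\exp(s\xi_\pm)}p_\pm)$. Apply (b) and Lemma \ref{lem:lim}.
\end{proof}

\section{The Ultradiscrete System}\label{sec:ud}

Let $X_*$ be the cocharacter lattice of $T$, and put $\Pt=\R^m\times(X_*\otimes\R)\times\R^l$. We write its points as $P=(U,\eta,V)$, and we keep the letters $F,F_0,S_i,\Psi$ for the tropicalized maps. By Proposition \ref{prop:wp}, $F$ is a piecewise linear bijection of $\Pt$ that preserves the integer points. Define
\[
\mu_i(P)=-\langle\alpha_i,\eta\rangle,\qquad e_i(P)=\min_{i_k=i}U_k+\min_{j_k=i}V_k .
\]
For udFToda, $\mu_i$ is the relative speed of two neighbouring blocks, and $e_i$ is the excess of their smallest gap over the length of the left block.

The tropical torus action $A_\xi$, for $\xi\in X_*\otimes\R$, sends $U_k$ to $U_k-\langle\alpha_{i_k},\xi\rangle$. The free map is $F_0=A_\eta$. It fixes $\mu_i$ and adds $\mu_i$ to $e_i$. Put
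\begin{align*}
C&=\{e_i\ge0\text{ for all }i\},\qquad C_\pm=C\cap\{\pm\mu_i\ge0\text{ for all }i\},\\
\mathcal D_\pm&=\{\pm\mu_i\geq0\text{ for all $i$, and }e_i\ge0\text{ whenever }\mu_i=0\}.
\end{align*}
The sets $C_\pm$ are convex polyhedral cones with nonempty interior. A point lies in $\mathcal D_\pm$ exactly when $F_0^tP\in C_\pm$ for $\pm t\gg0$.

\subsection{Soliton Resolution}

Let $2\rho$ be the sum of the positive roots.

\begin{lem}\label{lem:free}
Let $FP=(U',\eta',V')$. Then $\langle2\rho,\eta'-\eta\rangle\le0$, with equality if and only if $P\in C$. If $P\in C$, then $FP=F_0P$.
\end{lem}

\begin{proof}
Lift $P$ to a positive point over $\K$ and compute $xy$ by crossings. A crossing of two letters with the same index $i$ creates a factor $\alpha_i^\vee(D)$ with $\val D\le0$, and it multiplies coordinates by powers of $D$. Since $\langle2\rho,\alpha_i^\vee\rangle=2$, we get $\langle2\rho,\eta'-\eta\rangle=2\sum\val D\le0$.

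As long as all earlier factors $D$ have valuation zero, the coordinates keep their original valuations. The next factor then has valuation $\min(0,U_k+V_r)$ for the relevant pair with $i_k=j_r$. Each such pair crosses exactly once. So all the factors have valuation zero if and only if $P\in C$. In that case only the passage of $h$ through $y$ changes any valuation, and $FP=F_0P$.
\end{proof}

It follows that $F^tP=F_0^tP$ for $P\in C_+$ and $t\ge0$. It also holds for $P\in C_-$ and $t\leq0$, because $F_0^{-1}$ preserves $C_-$.

\begin{prop}\label{prop:res}
For every $P\in\Pt$, we have $F^tP\in C_+$ for all sufficiently large $t$.
\end{prop}

\begin{proof}
Lift $P$ to a positive point $p$ over $\K$, and write $g(F^tp)=L(t)R(t)$ with $L(t)\in N_-$ and $R(t)\in B_+$. From $R(t)L(t)=L(t+1)R(t+1)$ we obtain
\[
g(p)^t=L(0)\cdots L(t-1)\,R(t-1)\cdots R(0).
\]
Let $\tau(t)$ be the highest weight matrix coefficient of $g(p)^t$ in the representation of highest weight $2\rho$. Then $\val\tau(t)=\sum_{r<t}\langle2\rho,\eta(r)\rangle$, where $\eta(r)$ is the middle component of $F^rP$. This sequence is concave by Lemma \ref{lem:free}.

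Since $\tau(t)$ is a matrix coefficient of the powers of an invertible matrix, Lemma \ref{lem:lrs} shows that $\val\tau(t)$ is eventually affine. By Lemma \ref{lem:free} again, there is $t_0$ such that $F^tP\in C$ for $t\geq t_0$, and the motion is free from then on. Thus $e_i(F^{t_0}P)+(t-t_0)\mu_i(F^{t_0}P)\ge0$ for all $t\ge t_0$. This forces $\mu_i(F^{t_0}P)\geq0$.
\end{proof}

\subsection{The Tropical Wave Map}

Neither $\Psi$ nor $S_i$ is subtraction-free, so their identities do not tropicalize automatically.

\begin{prop}\label{prop:tropid}
On all of $\Pt$, the $S_i$ generate an action of $W$, and
\[
S_wA_\xi=A_{w\xi}S_w,\qquad\Psi S_w=\Psi,\qquad \Psi F_0=F\Psi .
\]
Moreover $\Psi$ is the identity on $C_+\cup C_-$.
\end{prop}

\begin{proof}
All the maps are continuous, so it suffices to argue at a generic $P$. Then $\langle\alpha,\eta\rangle\ne0$ for every root $\alpha$. Let $p$ be a positive lift of $P$ over $\K$. By Theorem \ref{thm:real}, the points $S_w(p)$ and $\Psi(p)$ are defined and positive.

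The formulas \eqref{eq:S} are subtraction-free in the coordinates and in $(1-q)^2$, and $\val(1-q)^2=2\min(0,\mu_i)$ whenever $\mu_i\ne0$. So $\val$ intertwines the two versions of $S_i$ at $p$ and at all its $W$-images. This gives the Coxeter relations and, by \eqref{eq:equiv}, the first identity.

In particular the tropical $S_i$ is a bijection. Near $P$ it is an integer linear map, which must be invertible, so $S_iP$ is generic. The point $F_0P$ is generic as well. Now \eqref{eq:valtrop} gives
\[
\Psi(S_iP)=\val\Psi(S_ip)=\val\Psi(p)=\Psi(P),\qquad
\Psi(F_0P)=\val F(\Psi p)=F(\Psi P).
\]

Finally, let $P\in C_\pm$ be generic, and let $h$ be the torus part of $p$. Then $\alpha_i(h^t)^{-1}\to0$ in $\K$ as $t\to\pm\infty$. A sequence with a nonzero limit in $\K$ has eventually constant valuation. Lemma \ref{lem:lim} therefore gives $\Psi(F_0^tP)=F_0^tP$ for $\pm t\gg0$. The left side is $F^t(\Psi P)$, and the right side is $F^tP$. Since $F$ is injective, $\Psi P=P$.
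\end{proof}

\begin{thm}\label{thm:trop}
Let $P\in\Pt$.
\begin{enumerate}
\item[(a)] There are unique points $P_\pm$ such that $F^tP=F_0^tP_\pm$ for $\pm t\gg0$. The maps $P\mapsto P_\pm$ are bijections from $\Pt$ onto $\mathcal D_\pm$, and they match integer points with integer points.
\item[(b)] For all $t\in\Z$, we have $F^tP=\Psi(F_0^tP_\pm)$.
\item[(c)] Let $J=\{i:\mu_i(P_+)=0\}$. Then $P_-=S_{w_0w_J}P_+$.
\item[(d)] The fibres of $\Psi$ are the $W$-orbits, and $\Psi$ induces a homeomorphism $\Pt/W\to\Pt$.
\item[(e)] $F^tP\in C_+$ if and only if $e_i(P_+)+t\mu_i(P_+)\ge0$ for all $i$.
\item[(f)] Let $\operatorname{tr}_\lambda$ be the irreducible character of highest weight $\lambda$, and let $\eta_+$ be the middle component of $P_+$. Then $\langle\lambda,\eta_+\rangle=\Trop(\operatorname{tr}_\lambda\circ g)(P)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $P'\in\mathcal D_\pm$, Proposition \ref{prop:tropid} gives
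\begin{equation}\label{eq:asym}
F^t(\Psi P')=\Psi(F_0^tP')=F_0^tP'\qquad\text{for }\pm t\gg0 .
\end{equation}
So $\Psi$ is injective on $\mathcal D_+$ and on $\mathcal D_-$. Given $P$, use Proposition \ref{prop:res} to choose $t$ with $F^tP\in C_+$, and put $P_+=F_0^{-t}F^tP$. Then $P_+\in\mathcal D_+$ and $\Psi(P_+)=F^{-t}\Psi(F^tP)=P$.

To find $P_-$ we need the action of $S_j$ on the wall $\mu_j=0$. There $\Trop D_k=\Trop E_k=0$ and $\Trop\theta=e_j$, so
\begin{equation}\label{eq:wall}
S_jP'=A_{e_j(P')\alpha_j^\vee}P'\qquad\text{whenever }\mu_j(P')=0 .
\end{equation}
Put $w=w_0w_J$ and $P_-=S_wP_+$. Since $w\eta_+=w_0\eta_+$, we have $\mu_i(P_-)\le0$ for all $i$. For $j\in J$ the root $w\alpha_j$ is a simple root $\alpha_{j'}$, and these $j'$ are exactly the indices with $\mu_{j'}(P_-)=0$. From $s_{j'}w=ws_j$ and \eqref{eq:wall} we get
\[
A_{e_{j'}(P_-)\alpha_{j'}^\vee}P_-=S_{j'}S_wP_+=S_wS_jP_+=S_wA_{e_j(P_+)\alpha_j^\vee}P_+=A_{e_j(P_+)\alpha_{j'}^\vee}P_- .
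\]
Hence $e_{j'}(P_-)=e_j(P_+)\ge0$, so $P_-\in\mathcal D_-$. Also $\Psi(P_-)=\Psi(P_+)=P$. Together with \eqref{eq:asym}, this proves (a), (b) and (c). Every map used preserves integer points.

For (d), we show that each $W$-orbit meets $\mathcal D_+$. The orbit contains a point $P'$ with all $\mu_i\ge0$; let $J'$ be the set of $i$ with $\mu_i(P')=0$. Choose $\xi$ with $\langle\alpha_i,\xi\rangle=e_i(P')$ for all $i$. By \eqref{eq:wall} and induction on length, $S_vP'=A_{\xi-v\xi}P'$ for $v\in W_{J'}$. Thus $e_i(S_vP')=\langle\alpha_i,v\xi\rangle$. For a suitable $v\in W_{J'}$ these numbers are nonnegative for all $i\in J'$, and then $S_vP'\in\mathcal D_+$.

Since $\Psi$ is $W$-invariant and bijective on $\mathcal D_+$, its fibres are the orbits. It is continuous and positively homogeneous, and $\Psi^{-1}(0)=\{0\}$. It is therefore proper, and the induced bijection is a homeomorphism.

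For (e), if $F_0^tP_+\in C_+$, then $F^tP=\Psi(F_0^tP_+)=F_0^tP_+$. Conversely, if $F^tP\in C_+$, then $F^tP=F_0^tP_+$ by the construction of $P_+$.

For (f), let $P'=(U,\eta,V)$ be generic with all $\mu_i>0$, and let $p'=(a,h,b)$ be a positive lift. Near $P'$ the map $\Psi$ is integer linear and injective, so $\Psi P'$ is generic. By \eqref{eq:valtrop} and \eqref{eq:gPsi},
\[
\Trop(\operatorname{tr}_\lambda\circ g)(\Psi P')=\val\operatorname{tr}_\lambda(h)=\langle\lambda,\eta\rangle .
\]
By continuity this holds on all of $\mathcal D_+$.
\end{proof}

\begin{rem}
The inversions of $w_0w_J$ are the positive roots that do not vanish on $\eta_+$. So in (c) solitons of equal length never collide. The result does not depend on the order of the collisions, because the $S_i$ satisfy the braid relations.
\end{rem}

\section{Return to the Full Kostant-Toda Lattice}\label{sec:return}

Take $G=GL_n$. Let the first word be that of $L$ in \eqref{eq:hess}, and let the second be $(n-1,\dots,2,1)$. Index the entries of $b$ by their letters. Then $\mathcal H^{>0}$ is the slice $h=\operatorname{diag}(I_1,\dots,I_n)$, $b_j=1/I_j$.

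The maps $F$, $A_d$, $S_i$ and $\Psi$ preserve the monomials $I_jb_j$, which are the superdiagonal entries of $g$. For $A_d$ and $S_i$ this is read off from the formulas. For $F$ and $\Psi$ it holds because conjugation by $N_-$ preserves the superdiagonal of a Hessenberg matrix. So all our results restrict to the slice, before and after tropicalization.

On the slice, $S_i$ exchanges $I_i$ and $I_{i+1}$, and \eqref{eq:S} becomes
\begin{equation}\label{eq:coll}
\begin{gathered}
u_{i-1,k}\mapsto u_{i-1,k}\,\Gamma_{k-1},\qquad u_{i,k}\mapsto\frac{u_{i,k}}{\Gamma_{k-1}\Gamma_k},\qquad u_{i+1,k}\mapsto u_{i+1,k}\,\Gamma_k,\\
\Gamma_k=\frac{I_{i+1}\sum_{r\le k}u_{i,r}+I_i\sum_{r>k}u_{i,r}}{(I_i-I_{i+1})^2}.
\end{gathered}
\end{equation}
The other parameters are unchanged. Taking $\xi_+=h_+$ in Theorem \ref{thm:real}(d) gives $\Xi=X(0)$, which is FKToda.

\begin{cor}\label{cor:fk}
Let $X(0)\in\mathcal H^{>0}$ have eigenvalues $\lambda_1>\dots>\lambda_n$. Put $I_j^+=\lambda_j$ and $I_j^-=\lambda_{n+1-j}$. Both FKToda and dFToda stay in $\mathcal H^{>0}$ for all time, and $I_j\to I_j^\pm$ as time tends to $\pm\infty$. The limits
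\[
u^\pm_{j,k}=\lim_{s\to\pm\infty}e^{(I_j^\pm-I_{j+1}^\pm)s}\,u_{j,k}(s)=\lim_{t\to\pm\infty}\big(I_j^\pm/I_{j+1}^\pm\big)^t\,u_{j,k}(t)
\]
exist, and they agree for the two evolutions. The map $X(0)\mapsto(\lambda,u^+)$ is a diffeomorphism onto $\{\lambda_1>\dots>\lambda_n>0\}\times\R_{>0}^{n(n-1)/2}$. One obtains $(I^-,u^-)$ from $(I^+,u^+)$ by applying \eqref{eq:coll} along any reduced word for $w_0$.
\end{cor}

For $n=2$ this reads $u^-u^+=(\lambda_1-\lambda_2)^4/(\lambda_1\lambda_2)$, which is Moser's phase shift.

For udFToda we have $\mu_j=Q_{j+1}-Q_j$ and $e_j=\min_kW_{j,k}-Q_j$. The tropical $S_i$ exchanges $Q_i$ and $Q_{i+1}$, and acts on the gaps by
\begin{equation}\label{eq:tcoll}
\begin{gathered}
W_{i-1,k}\mapsto W_{i-1,k}+M_{k-1},\qquad W_{i,k}\mapsto W_{i,k}-M_{k-1}-M_k,\qquad W_{i+1,k}\mapsto W_{i+1,k}+M_k,\\
M_k=\min\Big(Q_{i+1}+\min_{r\le k}W_{i,r},\ Q_i+\min_{r>k}W_{i,r}\Big)-2\min(Q_i,Q_{i+1}).
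\end{gathered}
\end{equation}
An empty minimum is $+\infty$. Theorem \ref{thm:trop} now takes the following form.

\begin{cor}\label{cor:ud}
Every real state of udFToda satisfies
\[
Q_j(t)=Q_j^+,\qquad W_{j,k}(t)=W_{j,k}^++t(Q_{j+1}^+-Q_j^+)\qquad\text{for }t\gg0 .
\]
The outgoing data $(Q^+,W^+)$ determine the state. They are arbitrary subject to two conditions: $Q_1^+\le\dots\le Q_n^+$, and $W_{j,k}^+\ge Q_j^+$ for all $k$ whenever $Q_j^+=Q_{j+1}^+$. The sum $Q_1^++\dots+Q_k^+$ is the tropicalization of the sum of the principal $k\times k$ minors of $X$. The incoming data are obtained by sorting $Q^+$ into weakly decreasing order, applying \eqref{eq:tcoll} at each exchange of an adjacent pair with $Q_i<Q_{i+1}$.
\end{cor}

\begin{ex}
Write a state as $(Q;\,W_{1,\cdot};\,W_{2,\cdot};\,W_{3,\cdot})$. The state in \cite[Example 4.3]{ERT} is $P=(2,1,3,1;\ 2,1,3;\ 1,1;\ 2)$. The box-ball rule gives
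\[
FP=(1,1,3,2;\ 1,1,3;\ 3,2;\ 1),\qquad F^2P=(1,1,1,4;\ 1,1,3;\ 5,2;\ 2)\in C_+ .
\]
Hence $P_+=(1,1,1,4;\ 1,1,3;\ 5,2;\ -4)$. Here $J=\{1,2\}$ and $w_0w_J=s_1s_2s_3$. Applying \eqref{eq:tcoll} three times gives
\begin{align*}
S_3P_+&=(1,1,4,1;\ 1,1,3;\ 0,0;\ 3),&M&=(-5,-2),\\
S_2S_3P_+&=(1,4,1,1;\ 0,0,5;\ 2,-1;\ 2),&M&=(-1,-1,2),\\
P_-=S_1S_2S_3P_+&=(4,1,1,1;\ 2,-1,1;\ 1,1;\ 2),&M&=(-1,-1,2,2).
\end{align*}
As a check, $F_0^{-2}P_-=(4,1,1,1;\ 8,5,7;\ 1,1;\ 2)$ lies in $C_-$. The box-ball rule sends it to $(4,1,1,1;\ 5,2,4;\ 1,1;\ 2)$, and then to $P$.
\end{ex}

The band-limited systems of \cite{ERT} are obtained by keeping only $T_1,\dots,T_d$. Taking $L$ to be a product of any number of full bidiagonal factors gives the matrices of the autonomous hungry Toda lattice. Formulas \eqref{eq:coll} and \eqref{eq:tcoll} hold unchanged in both cases.

\section{Concluding Remarks}\label{sec:end}

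\subsection{Connections to the Literature}\label{sec:lit}

Scattering for the tridiagonal lattice is due to Moser \cite{Mo} and, in all Lie types, to Kostant \cite{Ko}. Phase shifts in its discrete versions are studied in \cite{ERT2}. Kodama and Williams \cite{KW} found the limit points of FKToda on the totally nonnegative flag variety. Corollary \ref{cor:fk} concerns the next order of the asymptotics, namely the constants in front of the decaying parameters.

Factorization dynamics on double Bruhat cells was introduced in \cite{HKKR}, and Reshetikhin \cite{Re} constructed action-angle variables for the associated flows. Leite, Saldanha, Mart\'inez Torres and Tomei \cite{LST,MT,LSMT} linearize Toda flows in charts indexed by $W$, and \cite{LST} recovers tridiagonal scattering from them. Our $\Psi$ is of this kind. Theorem \ref{thm:real} adds that in Lusztig coordinates each chamber is carried onto the whole positive phase space, and that the changes of chamber are the explicit maps \eqref{eq:S}.

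The reflections of \cite{BK} change the choice of a flag fixed by a group element. Goncharov and Shen \cite{GS} use the same mechanism for their Weyl group action at the punctures of a surface. For Dehn twists in rank one, eventual linearity of the tropical dynamics is related to the sign stability studied by Ishibashi and Kano \cite{IK}.

Much is known about integer states in type $A$. Coloured box-ball systems are ultradiscrete hungry Toda lattices \cite{TNS}. Their solitons scatter by the combinatorial $R$-matrix \cite{FOY,HHIKTT}, and they are linearized by the Kerov--Kirillov--Reshetikhin bijection \cite{KOSTY}. Kobayashi and Tsujimoto \cite{KT} treat further factorization patterns. Imamura, Mucciconi, Sasamoto and Scrimshaw \cite{IMSS} use affine crystals to linearize a dynamics on pairs of skew tableaux and to describe its scattering. Their system appears to be closely related to ours for $GL_n$ with both words powers of Coxeter words. We have not worked out a dictionary, and we do not claim to recover their bijection. Corollary \ref{cor:ud} should be viewed as the counterpart of these results for udFToda.

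To our knowledge, Theorem \ref{thm:trop} is new for general root systems and words, as is its derivation from the same action that governs continuous and discrete time. The automata attached to other affine algebras in \cite{HKOTY} are of a different nature. There the Lie type governs the internal states of a soliton, whereas here it governs the coupling between solitons.

\subsection{Future Directions}

We obtain the tropical wave map as the tropicalization of a rational map. A direct combinatorial rule for it, in the style of rigged configurations, would be of interest outside type $A$. Our proofs use the finiteness of $W$ and the positivity of the data. They do not cover Kac--Moody groups, or the infinite lattices that arise in the statistical mechanics of box-ball systems.

\appendix
\section{Valuations of Recurrent Sequences}\label{app}

\begin{lem}\label{lem:lrs}
Let $\tau(t)$, $t\ge0$, be a fixed entry of the $t$-th power of an invertible matrix over $\K$. If $\tau(t)\ne0$ for all $t$ and $\val\tau(t)$ is concave, then $\val\tau(t)$ is eventually affine.
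\end{lem}

\begin{proof}
Extend $\val$ to an algebraic closure of $\K$. Write $\tau(t)=\sum_\zeta\pi_\zeta(t)\zeta^t$, with distinct nonzero $\zeta$ and nonzero polynomials $\pi_\zeta$. Let $c=\min\val\zeta$, and split $\eps^{-ct}\tau(t)=\tau_0(t)+\tau_1(t)$, where $\tau_0$ collects the terms with $\val\zeta=c$. Then $\val\tau_1(t)\to\infty$, and $\tau_0$ is not identically zero.

The sequence $\tau_0$ satisfies a monic linear recurrence, of order $r$ say, whose characteristic roots have valuation zero. Its coefficients therefore have nonnegative valuation, and its constant coefficient has valuation zero. Running the recurrence forwards and backwards shows that $\min_{0\le k<r}\val\tau_0(t+k)$ is finite and independent of $t$.

Put $v(t)=\val\tau(t)-ct$. It follows that $\min_{0\le k<r}v(t+k)$ is eventually constant. A concave sequence is eventually monotone, so this minimum equals $v(t)$ for all large $t$, or equals $v(t+r-1)$ for all large $t$. In either case $v$ is eventually constant.
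\end{proof}

\section*{Glossary}
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
$\Pp$, $\Preg$, $\Pt$ & Positive, positive regular, and tropical phase spaces\\
$\beta*a$, $b*\nu$ & Dressing actions of $B_+$ and $B_-$ on Lusztig coordinates\\
$F$, $F_0$, $A_d$ & Symes map, free map, torus action\\
$\Psi$, $S_i$ & Wave map, collision maps\\
$p_\pm$, $P_\pm$ & Outgoing and incoming free states\\
$\mu_i$, $e_i$ & Relative speeds and excess gaps\\
$C_\pm$, $\mathcal D_\pm$ & Cones of permanently free motion, sets of asymptotic data\\
$s$, $t$ & Continuous time, discrete time
\end{tabular}
\end{center}

\end{document}
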